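\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hct}{H_{\mathrm{ct}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ag}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}

\title{A short proof that the second $L^p$-cohomology group vanishes
for semisimple groups of rank at least 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof that $\Hct^2(G,L^p(G))=\{0\}$ for every $1<p<\infty$ and every semisimple group $G$ of rank at least 3 over a local field of any characteristic. This contains a theorem of López Neumann, without its restrictions on $p$ and on the type of $G$. We regard a 2-cocycle of a cocompact solvable subgroup as a group extension, and we split this extension by taking centralizers and one normalizer. The proof uses no spectral sequence, no building and no classification.

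\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 22E41, 20G25, 20J06, 43A15.

\vspace*{2mm}\noindent Keywords and Phrases: $L^p$-cohomology, semisimple groups, group extensions, modular function, root groups.
\end{abstract}

\section*{Introduction}

The $L^p$-cohomology of a locally compact second countable group $G$ is its continuous cohomology $\Hct^*(G,L^p(G))$, where $L^p(G)$ is taken with respect to a left Haar measure and $G$ acts by right translations. It depends only on the quasi-isometry class of $G$ \cite{BR20}. By a \textit{semisimple group} over a local field $F$ we mean the group of $F$-points of a connected semisimple algebraic $F$-group, and its \textit{rank} is the $F$-rank. The field may be Archimedean or not, and of any characteristic. The following problem goes back to Gromov \cite[p.~253]{Gro}.

\begin{ques}
If $G$ is a semisimple group of rank $r$, is $\Hct^k(G,L^p(G))$ zero whenever $k<r$ and $1<p<\infty$?
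\end{ques}

In degree 1, positive answers are due to Pansu and to Cornulier and Tessera (see \cite{CT}), and to Bader, Furman, Gelander and Monod \cite{BFGM}. Bourdon and Rémy \cite{BR20} treated higher degrees for a class of real groups, with $p$ in a range depending on the degree.

In degree 2, López Neumann \cite{LN} proved vanishing for $\SL(4,F)$, for simple groups of rank at least 4 whose type is neither exceptional nor $D_4$, and for non-simple semisimple groups of rank at least 3. His theorem holds for all $p>1$ if $F$ is non-Archimedean, and for $p$ larger than a constant $p(G)$ otherwise. The proof applies the Hochschild--Serre spectral sequence to a maximal parabolic subgroup, estimates the action of a torus on the first $L^p$-cohomology of a Heintze group, and checks the resulting inequalities on each family of classical groups.

Recently Saar Bader, Shaked Bader, Uri Bader and Roman Sauer \cite{BBBS}, working in characteristic zero, answered Gromov's question in all degrees, as part of a theory for much more general $L^p$-coefficients. They argue by induction on Levi subgroups. The induction relies on results about the cohomology of products and on the opposition complex, for which they develop a measurable homological algebra.

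Our purpose is to show that degree 2 needs none of these tools.

\begin{thm}\label{main}
Let $G$ be a semisimple group of rank $r\geq 3$ over a local field. Then for all $1<p<\infty$:
\begin{equation*}
\Hct^2(G,L^p(G))=\{0\}.
\end{equation*}
\end{thm}

All the groups in López Neumann's list have rank at least 3, so this gives the main theorem of \cite{LN}, with $p(G)=1$ over every local field. The statement fails in rank 2 \cite{BR21}. Unlike \cite{BBBS}, we say nothing about degrees above 2.

Here is the idea. We replace $G$ by a cocompact solvable subgroup $R=A\ltimes N$, where $A\simeq\mathbb{Z}^r$ and $N$ is the product of the positive root groups. A 2-cocycle defines an extension $E$ of $R$ by $L^p(R)$, which we have to split. Let $x\in E$ lie above $a\in A$. If $a\neq 1$, the centralizer of $x$ maps \textit{injectively} to that of $a$. If the modular function is not 1 at $a$, it maps \textit{bijectively}. Bijectivity lifts $A$ and each root group to $E$. In rank at least 3, any two root groups are centralized by a common $a\neq1$, so injectivity shows that commuting root groups have commuting lifts. All the lifts therefore normalize the lift of a highest root group, and this normalizer is a complement to $L^p(R)$ in $E$.

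The argument is a degree 2 counterpart of the criterion of Cornulier and Tessera \cite[Section 2.2]{CT}, which builds on work of Pansu. That criterion already combines the modular function, commutation and a non-compact normal subgroup. Passing to a non-unimodular subgroup and using torus elements in the kernels of roots are also central to \cite{LN}, and centralizers of tori appear in \cite{BBBS} as Levi subgroups. Lemma \ref{centralizers} is a form of the classical fact that central elements act trivially on cohomology. Lifting root groups with the help of a torus is familiar from Steinberg's work on central extensions \cite{Ste}. What we add is the observation that these ideas, applied inside $E$, produce a splitting directly.

Section 1 recalls the results we quote: the basic structure of semisimple groups and the quasi-isometric invariance of $L^p$-cohomology. Section 2 proves a vanishing criterion for locally compact groups. Section 3 checks its hypotheses for $R$.

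\section{Algebraic groups and continuous cohomology}

This section contains only standard material and serves to fix notation.

\subsection{Root groups and a cocompact solvable subgroup}\label{structure}

\paragraph{Roots}
Let $G=\mathbf{G}(F)$ be a semisimple group of rank $r\geq1$ and let $\mathbf{S}$ be a maximal $F$-split torus of $\mathbf{G}$. The characters and cocharacters of $\mathbf{S}$ form dual lattices $X^*$ and $X_*$ of rank $r$, with pairing $\langle\cdot,\cdot\rangle$. The nonzero weights of $\mathbf{S}$ on the Lie algebra $\ag$ form a possibly non-reduced root system $\Phi$ in $X^*\otimes\mathbb{R}$. Its Weyl group is induced by the normalizer of $\mathbf{S}$, so it preserves the multiplicities $m(\alpha)=\dim\ag_\alpha$ \cite[21.1--21.6]{Bor}. Choose positive roots $\Phi^+$, let $\Sigma$ be the set of the $r$ simple roots, and put
\begin{equation*}
\chi=\sum_{\alpha\in\Phi^+}m(\alpha)\,\alpha\in X^*.
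\end{equation*}

\paragraph{Root groups}
Let $\mathbf{P}=\mathbf{L}\ltimes\mathbf{N}$ be the minimal parabolic $F$-subgroup attached to $\Phi^+$, where $\mathbf{L}$ is the centralizer of $\mathbf{S}$ and $\mathbf{N}$ is the unipotent radical. For $\alpha\in\Phi^+$ let $\mathbf{U}_\alpha\subseteq\mathbf{N}$ be the root group with Lie algebra $\ag_\alpha\oplus\ag_{2\alpha}$. Over an algebraic closure of $F$, it is generated by the absolute root groups whose root restricts to $\alpha$ or $2\alpha$ on $\mathbf{S}$ \cite[21.9]{Bor}. Write $N=\mathbf{N}(F)$ and $U_\alpha=\mathbf{U}_\alpha(F)$. We use three facts.

\begin{itemize}
\item[(R1)] The product map $\prod_\alpha U_\alpha\to N$, taken over the non-divisible positive roots in any order, is a homeomorphism. Each $U_\alpha$ is closed and non-compact \cite[21.9, 21.20]{Bor}.
\item[(R2)] The group $\mathbf{S}(F)$ normalizes $U_\alpha$, and $a\in\mathbf{S}(F)$ centralizes $U_\alpha$ if $\alpha(a)=1$.
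\item[(R3)] If $\gamma\in\Phi^+$ has maximal height, then $U_\gamma$ is central in $N$.
\end{itemize}

The last two are read off from the absolute root groups. For (R3) one uses the commutator relations \cite[14.5]{Bor}, noting that $i\gamma+j\beta$ is neither zero nor a root when $\beta\in\Phi^+$ and $i,j\geq1$.

\paragraph{The solvable group}
Let $|\cdot|$ be the modulus of $F$ and fix $t\in F$ with $|t|>1$. Set
\begin{equation*}
A=\{\lambda(t) : \lambda\in X_*\}\simeq\mathbb{Z}^r,\qquad R=A\ltimes N.
\end{equation*}
The group $A$ is discrete and cocompact in $\mathbf{S}(F)\simeq(F^*)^r$. The quotient $\mathbf{L}(F)/\mathbf{S}(F)$ is compact because $\mathbf{L}/\mathbf{S}$ is reductive and anisotropic, and $G/\mathbf{P}(F)$ is compact because $\mathbf{G}/\mathbf{P}$ is projective (see \cite[Chapter I, \S2]{Mar}). Hence $R$ is closed and cocompact in $G$.

We normalize the modular function $\Delta$ of a group with left Haar measure $\mu$ by $\mu(Bg)=\Delta(g)\mu(B)$. For the group $R$ and $a\in A$, the number $\Delta(a)^{-1}$ is the modulus of the determinant of $\mathrm{Ad}(a)$ on the Lie algebra of $N$, that is,
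\begin{equation}\label{modular}
\Delta(\lambda(t))=|t|^{-\langle\chi,\lambda\rangle}\qquad(\lambda\in X_*).
\end{equation}

\subsection{Second cohomology and extensions}\label{extensions}

Let $H$ be a locally compact second countable group, let $1<p<\infty$, and let $V=L^p(H)$. The formula $(\pi(g)f)(h)=f(hg)$ defines a jointly continuous action of $H$ on $V$, with
\begin{equation}\label{norm}
\|\pi(g)f\|_p=\Delta(g)^{-1/p}\|f\|_p.
\end{equation}
The space $\Hct^2(H,V)$ is the quotient of the space of \textit{cocycles}, the continuous maps $c:H\times H\to V$ with
\begin{equation*}
\pi(g)c(h,k)-c(gh,k)+c(g,hk)-c(g,h)=0,
\end{equation*}
by the space of \textit{coboundaries} $d\varphi(g,h)=\pi(g)\varphi(h)-\varphi(gh)+\varphi(g)$, where $\varphi:H\to V$ is continuous \cite[Chapter IX]{BW}.

Let $c$ be a cocycle. After subtracting the coboundary of the constant map with value $c(1,1)$, we may assume that $c(1,g)=c(g,1)=0$ for all $g$. As for discrete groups \cite[IV.3]{Bro}, the law
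\begin{equation}\label{law}
(v,g)(w,h)=\big(v+\pi(g)w+c(g,h),\,gh\big)
\end{equation}
turns the product space $E=V\times H$ into a topological group. The projection $q:E\to H$ is a homomorphism, whose kernel we identify with $V$, and $xvx^{-1}=\pi(q(x))v$ for $x\in E$ and $v\in V$. By \eqref{law}, a section $g\mapsto(\varphi(g),g)$ of $q$ is a homomorphism exactly when $c=-d\varphi$. So \textit{$c$ is a coboundary if $q$ has a continuous section that is a homomorphism.}

\subsection{Reduction to the solvable subgroup}

\begin{thm}[{\cite[Theorem 1.1]{BR20}}]
Let $1<p<\infty$. If two locally compact second countable groups $H_1$ and $H_2$, with left-invariant proper metrics, are quasi-isometric, then $\Hct^k(H_1,L^p(H_1))\simeq\Hct^k(H_2,L^p(H_2))$ for all $k$.
\end{thm}

Give $G$ a left-invariant proper metric defining its topology, and restrict it to $R$. Since $R$ is cocompact, the inclusion is a quasi-isometry.

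\begin{cor}\label{reduction}
For $1<p<\infty$ we have $\Hct^2(G,L^p(G))\simeq\Hct^2(R,L^p(R))$.
\end{cor}

\section{Centralizers in extensions by $L^p$-spaces}

In this section $H$ is any locally compact second countable group, and we keep the notation $V,\pi,c,E,q$ of Section \ref{extensions}. We compare centralizers in $E$ and in $H$, denoted by $C_E$ and $C_H$, and deduce a vanishing criterion.

\subsection{Invariant vectors and centralizers}

The first lemma is well known, see \cite[Lemma 2.5]{CT}.

\begin{lem}\label{invariants}
A closed non-compact subgroup $Y$ of $H$ fixes no nonzero vector of $V$.
\end{lem}

\begin{proof}
Suppose that $Y$ fixes $f\neq0$. By \eqref{norm} we have $\Delta=1$ on $Y$. Choose a compact set $K$ with $\int_K|f|^p>0$. As $Y$ is closed and non-compact, there are $y_1,y_2,\ldots\in Y$ such that the sets $Ky_i$ are pairwise disjoint. The integral of $|f|^p$ over each of them equals $\int_K|f|^p$, which contradicts $f\in L^p(H)$.
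\end{proof}

\begin{lem}\label{centralizers}
Let $x\in E$ and $a=q(x)$, and consider the homomorphism $q:C_E(x)\to C_H(a)$. \\
1. If $a$ generates an infinite discrete subgroup, it is injective. \\
2. If $\Delta(a)\neq1$, it is bijective and its inverse is continuous.
\end{lem}

\begin{proof}
1. The kernel consists of the vectors fixed by $a$, so it is trivial by Lemma \ref{invariants}.

2. Write $x=(u,a)$ and let $g\in C_H(a)$. By \eqref{law}, the element $(v,g)$ commutes with $x$ if and only if
\begin{equation*}
(1-\pi(a))v=(1-\pi(g))u+c(a,g)-c(g,a).
\end{equation*}
By \eqref{norm}, one of the operators $\pi(a)$ and $\pi(a^{-1})$ has norm less than 1. Hence $1-\pi(a)=-\pi(a)(1-\pi(a^{-1}))$ has a bounded inverse. The equation thus has exactly one solution $v$, and this solution depends continuously on $g$.
\end{proof}

\subsection{A vanishing criterion}

\begin{thm}\label{criterion}
Let $A,U_1,\ldots,U_n$ be closed subgroups of $H$, with $A$ abelian, such that the product map $A\times U_1\times\cdots\times U_n\to H$ is a homeomorphism. Let $Z$ be a closed non-compact subgroup of $U_1$ that is normalized by $A$ and commutes with every $U_i$. Suppose that for each $i$ there are $a_i,b_i\in A$ such that: \\
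$(a)$ $a_i$ centralizes $U_i$, and $\Delta(a_i)\neq1$; \\
$(b)$ $b_i$ centralizes both $U_i$ and $Z$, and generates an infinite discrete subgroup. \\
Then $\Hct^2(H,L^p(H))=\{0\}$ for all $1<p<\infty$.
\end{thm}

\begin{proof}
Let $q:E\to H$ be the extension defined by a cocycle. We construct a continuous homomorphic section.

\textit{Step 1: lifting the factors.} Choose $x\in E$ above $a_1$. Since $A\subseteq C_H(a_1)$, point 2 of Lemma \ref{centralizers} gives a continuous homomorphism $A\to C_E(x)$, $a\mapsto\wt a$, with $q(\wt a)=a$. Applied to $\wt a_i$, the same point gives a continuous isomorphism
\begin{equation*}
s_i:C_H(a_i)\to C_E(\wt a_i)
\end{equation*}
inverse to $q$. Its domain contains $A$ and $U_i$. For $a\in A$, the element $\wt a$ commutes with $\wt a_i$ and lies above $a$, so
\begin{equation}\label{agree}
s_i(a)=\wt a\qquad\text{for all }a\in A\text{ and all }i.
\end{equation}
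Put $\wt Z=s_1(Z)$ and let $M$ be the normalizer of $\wt Z$ in $E$.

\textit{Step 2: $M$ contains all the lifts.} The group $A$ normalizes $Z$ and $s_1$ is a homomorphism, so $\wt a=s_1(a)\in M$ for all $a\in A$. Now fix $i$. The element $b_i$ centralizes $U_i$ and $Z$. Applying $s_i$ and $s_1$ and using \eqref{agree}, we see that $s_i(U_i)$ and $\wt Z$ both lie in $C_E(\wt b_i)$. By point 1 of Lemma \ref{centralizers}, $q$ is injective on this group. The images $U_i$ and $Z$ commute, so $s_i(U_i)$ and $\wt Z$ commute. In particular $s_i(U_i)\subseteq M$.

\textit{Step 3: $q$ is injective on $M$.} Let $v\in M\cap V$ and $y\in\wt Z$. The elements $vyv^{-1}$ and $y$ of $\wt Z$ have the same image under $q$, which is injective on $\wt Z$. So $v$ commutes with $y$. This means that $v$ is fixed by $Z$, and $v=0$ by Lemma \ref{invariants}.

\textit{Step 4: the section.} Define a continuous section $s:H\to E$ of $q$ by
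\begin{equation*}
s(a\,u_1\cdots u_n)=\wt a\,s_1(u_1)\cdots s_n(u_n)\qquad(a\in A,\ u_i\in U_i).
\end{equation*}
By Step 2 it takes values in $M$. For $g,h\in H$, both $s(g)s(h)$ and $s(gh)$ are elements of $M$ above $gh$, so they are equal by Step 3.
\end{proof}

\section{Existence of centralizing elements in rank at least 3}

We return to the notation of Section \ref{structure} and apply the criterion to $H=R$. Condition $(b)$ will follow from a dimension count. Condition $(a)$ needs one remark on root systems.

\begin{lem}\label{roots}
If $r\geq3$, then $\chi$ is not a scalar multiple of a positive root.
\end{lem}

\begin{proof}
Fix a scalar product on $X^*\otimes\mathbb{R}$ invariant under the Weyl group. The reflection in a simple root $\sigma$ permutes the positive roots other than $\sigma$ and $2\sigma$ and preserves multiplicities. The contribution of these roots to $\chi$ is therefore orthogonal to $\sigma$, and $(\chi,\sigma)>0$.

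Suppose that $\chi$ is a multiple of a positive root $\alpha=\sum_{\sigma\in\Sigma}k_\sigma\sigma$. It is then a positive multiple, so $(\alpha,\sigma)>0$ for all $\sigma\in\Sigma$. Distinct simple roots have non-positive scalar product, so none of the non-negative integers $k_\sigma$ is zero. The Cartan integers $2(\alpha,\sigma)/(\alpha,\alpha)$ are positive as well. Hence
\begin{equation*}
2=\sum_{\sigma\in\Sigma}k_\sigma\,\frac{2(\alpha,\sigma)}{(\alpha,\alpha)}\geq r,
\end{equation*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{reduction}, it suffices to check the hypotheses of Theorem \ref{criterion} for $R=A\ltimes N$. Let $\gamma$ be a root of maximal height and let $Z=U_\gamma$. List the non-divisible positive roots as $\alpha_1,\ldots,\alpha_n$, with $\gamma\in\{\alpha_1,2\alpha_1\}$, and let $U_i=U_{\alpha_i}$. By (R1), the product map $A\times U_1\times\cdots\times U_n\to R$ is a homeomorphism and $Z\subseteq U_1$ is closed and non-compact. By (R2) and (R3), the group $Z$ is normalized by $A$ and commutes with every $U_i$.

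Fix $i$. By Lemma \ref{roots} there is $\lambda\in X_*$ with $\langle\alpha_i,\lambda\rangle=0$ and $\langle\chi,\lambda\rangle\neq0$. By (R2) and \eqref{modular}, the element $a_i=\lambda(t)$ satisfies $(a)$. Since $X_*$ has rank at least 3, there is a nonzero $\nu\in X_*$ with $\langle\alpha_i,\nu\rangle=\langle\gamma,\nu\rangle=0$. Then $b_i=\nu(t)$ is a non-trivial element of the discrete group $A\simeq\mathbb{Z}^r$, and it satisfies $(b)$ by (R2).
\end{proof}

\begin{rem}
For $G=\SL(4,F)$ the elements are easy to write down. The group $A$ consists of the matrices $\mathrm{diag}(t^{k_1},\ldots,t^{k_4})$ with $k\in\mathbb{Z}^4$ of sum zero, and $\langle\chi,k\rangle=3k_1+k_2-k_3-3k_4$. The root groups are the elementary subgroups $U_{ij}$ with $i<j$, and $Z=U_{14}$. For $(a)$, take $k$ with one entry $-3$, in a position other than $i$ and $j$, and all other entries 1. For $(b)$, take $k=(1,1,-3,1)$ for $U_{12}$, $U_{14}$ and $U_{24}$, take $k=(1,-3,1,1)$ for $U_{13}$ and $U_{34}$, and take $k=(1,-1,-1,1)$ for $U_{23}$.
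\end{rem}

\begin{thebibliography}{BFGM07}

\bibitem[BBBS26]{BBBS}
Saar Bader, Shaked Bader, Uri Bader and Roman Sauer, \emph{Fixed point properties and cohomology of Banach representations of arithmetic groups}, arXiv:2609.24951 (2026).

\bibitem[BFGM07]{BFGM}
U.~Bader, A.~Furman, T.~Gelander and N.~Monod, \emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math. \textbf{198} (2007), 57--105.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BR20]{BR20}
M.~Bourdon and B.~Rémy, \emph{Quasi-isometric invariance of continuous group $L^p$-cohomology, and first applications to vanishings}, Ann. H. Lebesgue \textbf{3} (2020), 1291--1326.

\bibitem[BR21]{BR21}
M.~Bourdon and B.~Rémy, \emph{Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups}, arXiv:2109.07579 (2021).

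\bibitem[Bro82]{Bro}
K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[BW00]{BW}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, American Mathematical Society, 2000.

\bibitem[CT11]{CT}
Y.~Cornulier and R.~Tessera, \emph{Contracting automorphisms and $L^p$-cohomology in degree one}, Ark. Mat. \textbf{49} (2011), 295--324; arXiv:0908.2603.

\bibitem[Gro93]{Gro}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem[LN23]{LN}
A.~López Neumann, \emph{Vanishing of the second $L^p$-cohomology group for most semisimple groups of rank at least 3}, arXiv:2302.09307 (2023); Ann. Inst. Fourier, published online in 2026, doi:10.5802/aif.3777.

\bibitem[Mar91]{Mar}
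G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Ste68]{Ste}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
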